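\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\ldiv{\backslash}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\V{\mathcal V}
\def\W{\mathcal W}
\def\U{\mathcal U}
\def\aug{\mathfrak a}
\def\leaf{{\bullet}}

\title{Finite bases for supernilpotent loops and Mal'tsev varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $k\ge2$ we axiomatize $k$-supernilpotent loops by explicit commutator identities in $k+1$ variables. The number of variables is minimal and the number of identities is asymptotically minimal. For $k=3$, exactly three identities in four variables are needed. We also determine the rings $R$ for which all $k$-supernilpotent Mal'tsev varieties of finite type with ring $R$ are finitely based. Every supernilpotent variety of loops is finitely based, while the variety of $k$-supernilpotent quasigroups is not, for any $k\ge2$.
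\end{abstract}

\maketitle

\section{Introduction}

Groups of nilpotence class at most $k$ are defined by the identity $[x_1,\dots,x_{k+1}]=1$, and by a theorem of Lyndon \cite{Ly} every variety of nilpotent groups is finitely based.

For loops and other algebras with a Mal'tsev term, many features of nilpotent groups are retained by \emph{supernilpotence} \cite{AM}, which bounds the arity of nonconstant absorbing polynomials. The $k$-supernilpotent members of a Mal'tsev variety $\V$ form a subvariety $\V_k$, for which an infinite basis was given in \cite{AMO}.

Stanovsk\'y and Vojt\v echovsk\'y \cite{SV} raised the question of whether $\V_k$ has a finite basis, and answered it for loops when $k\le3$. Their basis for $k=3$ \cite[Theorem 5.7]{SV} has fifteen identities in up to five variables. The other finite basis theorems known to us in this area concern either finite algebras (Vaughan-Lee \cite{VL}, Freese and McKenzie \cite[Chapter 14]{FM}; see also \cite{KM}) or special classes, such as Moufang and automorphic loops \cite{Ev,Sa}. For $k=2$, a structure theory in the semi-abelian setting appears in \cite{GHV}.

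We solve the problem for loops for all $k$, with an essentially smallest basis. For $k\ge2$, a loop is $k$-supernilpotent if and only if certain commutators of weight $k+1$ in its left multiplication group fix the identity element (Theorem \ref{Th:Loops}). These identities have $k+1$ variables, and there are $(\frac23+o(1))C_k$ of them, where $C_k$ is the $k$th Catalan number. No basis has fewer variables, and every basis in $k+1$ variables has at least $(\frac23-o(1))C_k$ members (Theorem \ref{Th:Size}). We obtain the exact minimum only for $k=3$, where it is three.

For general Mal'tsev varieties the answer turns out to be negative, and we locate the obstruction. The abelian algebras of $\V$ are essentially modules over a ring $R$. For any fixed $k\ge2$, the ring $R$ forces $\V_k$ to be finitely based if and only if $R\otimes_\Z R$ is a finitely generated left $R$-module (Theorem \ref{Th:Maltsev}). In particular, Lyndon's theorem extends to all supernilpotent loops. On the other hand, $k$-supernilpotent quasigroups have no finite basis when $k\ge2$.

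Sections \ref{Sc:Absorbing}--\ref{Sc:Deviations} collect the necessary facts on absorbing polynomials, filtered groups and left translations. The basis for loops and its optimality are established in Section \ref{Sc:Loops}, and Mal'tsev varieties are treated in Section \ref{Sc:Maltsev}. In Section \ref{Sc:Consequences} we derive the results on varieties of loops and quasigroups, and we give a second basis, for every $k$, in terms of elementwise commutators and associators.

\section{Absorbing polynomials and identities}\label{Sc:Absorbing}

A polynomial $p(x_1,\dots,x_n)$ of an algebra $A$ is \emph{absorbing at $(e_1,\dots,e_n)$ into $e$} if it takes the value $e$ whenever some $x_i$ equals $e_i$. The algebra is \emph{$k$-supernilpotent} if it has no nonconstant absorbing polynomial in more than $k$ variables. For loops it suffices to test absorption at $(1,\dots,1)$ into $1$ \cite{SS,SV}, and this is what ``absorbing'' will mean in that context.

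Mal'tsev terms are denoted by $\mu$, so $\mu(x,y,y)=x=\mu(y,y,x)$. The next two lemmas are variants of facts from \cite{AM,AMO}.

\begin{lemma}\label{Lm:Compare}
Let $p,q$ be polynomials of a $k$-supernilpotent Mal'tsev algebra, with variables split into $k+1$ tuples $\mathbf x_0,\dots,\mathbf x_k$. Let $\mathbf e_0,\dots,\mathbf e_k$ be tuples of elements. If $p$ and $q$ agree whenever $\mathbf x_i=\mathbf e_i$ for some $i$, then they agree everywhere.
\end{lemma}
\begin{proof}
Otherwise choose $\mathbf a$ with $p(\mathbf a)\ne q(\mathbf a)$ that differs from $(\mathbf e_0,\dots,\mathbf e_k)$ in as few coordinates as possible. There are at least $k+1$ such coordinates. Fix all the other coordinates at their values in $\mathbf a$. Then $\mu(p,q,q(\mathbf a))$ is absorbing into $q(\mathbf a)$ by minimality, but it takes the value $p(\mathbf a)$, a contradiction.
\end{proof}

Call a term $w(x_1,\dots,x_n,z_1,\dots,z_n,z,\mathbf y)$ \emph{$n$-absorbing} in $\V$ if, for each $i$, substituting $z_i$ for $x_i$ turns $w=z$ into an identity of $\V$.

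\begin{lemma}\label{Lm:Axioms}
Relative to a Mal'tsev variety $\V$, the class $\V_k$ is axiomatized by the identities $w=z$ with $w$ a $(k+1)$-absorbing term.
\end{lemma}
\begin{proof}
These identities clearly hold in $\V_k$. Conversely, let $p=t(\mathbf x,\mathbf c)$ be absorbing at $(e_1,\dots,e_n)$ into $e$, where $t$ is a term and $n>k$. Put $\partial_it=\mu(t,t|_{x_i=z_i},z)$. The term $\partial_1\cdots\partial_{k+1}t$ is $(k+1)$-absorbing, and it specializes to $p$ when $z_i=e_i$ and $z=e$.
\end{proof}

\begin{example}\label{Ex:Rings}
For a ring $R$, let $\V(R)$ be the variety of left $R$-modules with an additional biadditive product. A \emph{monomial} is built from variables by products and scalar multiplications, and its \emph{degree} is the number of occurrences of variables. A member of $\V(R)$ is $k$-supernilpotent if and only if all monomials of degree greater than $k$ vanish on it. Indeed, a monomial in distinct variables is absorbing. Conversely, a sum of functions of at most $k$ variables has zero alternating sum over the vertices of any box $\prod_{i=1}^n\{e_i,a_i\}$ with $n>k$, so it is constant if it is absorbing.

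In particular, let $J$ be a nonassociative ring in which all products of $k+1$ elements vanish. Then $1+J$ is a loop whose divisions are given by terminating geometric series. Its polynomials are polynomials of $J$, so it is $k$-supernilpotent.
\end{example}

The last lemma of this section adapts the argument of \cite[Proposition 2.1]{SV}.

\begin{lemma}\label{Lm:Pack}
Let $w_1,\dots,w_N$ be absorbing loop terms. Suppose that they can be assigned distinct pairs $(i,S)$, where $1\le i\le r$, $S\subseteq\{1,\dots,m_i\}$ and $|S|$ is the arity of the term. Then the identities $w_j=1$ are equivalent to $r$ identities in $m_1,\dots,m_r$ variables, respectively.
\end{lemma}
\begin{proof}
Write the term assigned to $(i,S)$ in the variables $x_s$, $s\in S$. The $i$th identity says that the product of the terms assigned to the pairs $(i,S)$ equals $1$. If a factor is not identically $1$ on some loop, take such a factor with $S$ minimal and set $x_s=1$ for $s\notin S$. All other factors become $1$, so the $i$th identity fails.
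\end{proof}

\section{Filtered groups}

In groups, $[g,h]=g^{-1}h^{-1}gh$ and longer commutators are left-normed. The lower and upper central series are denoted by $\gamma_l$ and $Z_l$. Both lemmas below are standard commutator calculus.

Let $\Gamma$ be generated by subsets $X_1,X_2,\dots$. For $l,m\ge1$, let $E_{l,m}$ be the subgroup generated by all $[g_1,\dots,g_j]$ with $j\ge l$, $g_i\in X_{e_i}$ and $e_1+\dots+e_j\ge m$.

\begin{lemma}\label{Lm:Bifiltration}
Let $\Gamma$ be nilpotent.
\begin{enumerate}
\item[(i)] Each $E_{l,m}$ is normal, and $[E_{l,m},E_{l',m'}]\le E_{l+l',m+m'}$.
\item[(ii)] Let $g_i\in E_{1,e_i}$ and $m=e_1+\dots+e_l$. Modulo $E_{l+1,m}$, the commutator $[g_1,\dots,g_l]$ is multiplicative in each entry. For any given $i$, it is congruent to a product of powers of left-normed commutators that have the same entries and start with $g_i$.
\end{enumerate}
\end{lemma}
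\begin{proof}
For large $l$ we have $E_{l,m}=1$. If $E_{l+1,m}$ is normal, then the generators of $E_{l,m}$ commute with those of $\Gamma$ modulo $E_{l+1,m}$. So $E_{l,m}/E_{l+1,m}$ is central, and normality follows by downward induction.

Let $Y_{a,b}$ be the normal subgroup of all $y$ such that $[E_{l,m},y]\le E_{l+a,m+b}$ for all $l,m$. Checking on generators gives $X_e\subseteq Y_{1,e}$, and the three subgroups lemma gives $[Y_{a,b},Y_{a',b'}]\le Y_{a+a',b+b'}$. Hence $E_{a,b}\le Y_{a,b}$, proving (i).

By (i), the identity $[gh,y]=[g,y]^h[h,y]$ and the Hall--Witt identity, commutation makes $\bigoplus_{l,m}E_{l,m}/E_{l+1,m}$ a Lie ring. Part (ii) is a property of Lie rings.
\end{proof}

Let $I$ be a finite set and $S\subseteq I$. For an element $g$ of a group or loop, let $g^{[S]}$ be the function on the power set $2^I$ with value $g$ at the supersets of $S$ and value $1$ elsewhere. The group $P$ below is the group of cubes of Host and Kra \cite{HK}.

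\begin{lemma}\label{Lm:Cube}
Let $\Gamma=\Gamma_0=\Gamma_1\ge\Gamma_2\ge\cdots$ satisfy $[\Gamma_i,\Gamma_j]\le\Gamma_{i+j}$. Let $P\le\Gamma^{2^I}$ be generated by all $g^{[S]}$ with $g\in\Gamma_{|S|}$. If $g^{[I]}\in P$, then $g\in\Gamma_{|I|}$.
\end{lemma}
\begin{proof}
Order $2^I$ linearly, extending inclusion. Since $[g^{[S]},h^{[S']}]=[g,h]^{[S\cup S']}$, the generators indexed by any final segment generate a normal subgroup of $P$. So every element of $P$ is an ordered product $\prod_Sg_S^{[S]}$ with $g_S\in\Gamma_{|S|}$. At the first $S$ with $g_S\ne1$, this product has the value $g_S$. For the element $g^{[I]}$ this forces $g_S=1$ for $S\ne I$, and $g=g_I$.
\end{proof}

\section{Deviations of left translations}\label{Sc:Deviations}

In this section $Q$ is a loop, and maps are composed from right to left. Put
\[
 L_a(x)=ax,\quad L_{a,b}=L_{ab}^{-1}L_aL_b,\quad G=\langle L_a:a\in Q\rangle,\quad H=\langle L_{a,b}:a,b\in Q\rangle .
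\]
The group $H$ fixes $1$. The formulas
\begin{equation}\label{Eq:Schreier}
 L_aL_b=L_{ab}L_{a,b},\qquad L_a^{-1}L_b=L_{a\ldiv b}L_{a,a\ldiv b}^{-1}
\end{equation}
show that every $g\in G$ has the form $L_{g(1)}h$ with $h\in H$.

\subsection{Trees and deviations}

A \emph{tree} is an element of the free magma on one generator $\leaf$, that is, a planar binary rooted tree. A tree $T$ with $|T|=m$ leaves determines a bracketing $T(x_1,\dots,x_m)$. For $m\ge2$, let $T'$ be obtained from $T$ by contracting its leftmost subtree of the form $\leaf\leaf$ to a leaf. Define group words $A_T(x_1,\dots,x_m)$ by $A_\leaf(x)=L_x$ and
\begin{equation}\label{Eq:Deviation}
 A_T(\dots,x,y,\dots)=A_{T'}(\dots,xy,\dots)^{-1}A_{T'}(\dots,x,\dots)A_{T'}(\dots,y,\dots),
\end{equation}
where $x,y$ label the two contracted leaves. Thus $A_{\leaf\leaf}(x,y)=L_{x,y}$. This is an operator version of Mostovoy's associator deviations \cite{Mo}. For earlier links between nilpotence conditions on a loop and on its multiplication groups, see \cite{MPS,SS}.

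Induction on \eqref{Eq:Deviation} gives the following properties.
\begin{enumerate}
\item[(D1)] $A_T$ is absorbing: it equals $1$ when one of its arguments is $1$.
\item[(D2)] If $|T|\ge2$, every value of $A_T$ is a product of values of $A_{T'}^{\pm1}$.
\item[(D3)] $A_T$ is a product of factors $L_u^{\pm1}$, where $u$ is a product of distinct variables. Exactly one factor involves all the variables, and there $u=T(x_1,\dots,x_m)$. If $|T|\ge2$, the same holds with factors $L_{u,v}^{\pm1}$, with $uv$ in the role of $u$. In particular, the values of $A_T$ then lie in $H$.
\end{enumerate}

Fix a linear order on trees in which trees with more leaves are larger. For a sequence of trees $\tau=(T_1,\dots,T_l)$, put
\[
 W_\tau=[A_{T_1},\dots,A_{T_l}],
\]
with disjoint variables in different entries. The \emph{weight} of $\tau$ is $|T_1|+\dots+|T_l|$, the number of variables of $W_\tau$. We call $\tau$ \emph{pointed} if $T_1\ge T_i$ for all $i$.

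Let $\Gamma$ be $G$ or $H$, and put $\varepsilon=1$ or $\varepsilon=2$, respectively. Let $X_e$ be the set of values of all $A_T$ with $|T|=e$ if $e\ge\varepsilon$, and let $X_e$ be empty otherwise. Put $\Gamma_m=E_{1,m}$ and $\Gamma_0=\Gamma$. This defines subgroups $G_m$ and $H_m$. Note that $\Gamma_N=1$ implies that $\Gamma$ is nilpotent.

\begin{lemma}\label{Lm:Reduce}
Let $n\ge1$ and $K\le\Gamma$. Suppose that $\gamma_l(\Gamma)=1$ whenever $l\varepsilon>n$. Suppose also that $K$ contains the values of $W_\tau$ for every pointed $\tau$ of weight $n$ whose trees have at least $\varepsilon$ leaves each. Then $\Gamma_n\le K$.
\end{lemma}
\begin{proof}
We prove $E_{l,n}\le K$ by downward induction on $l$. This is clear if $l\varepsilon>n$. Otherwise consider a generator $[g_1,\dots,g_l]$, where $g_i$ is a value of $A_{T_i}$ and $\sum|T_i|\ge n$. Repeated contractions produce trees $T_i^*$ with $|T_i^*|\ge\varepsilon$ and $\sum|T_i^*|=n$. By (D2), $g_i$ is a product of values of $A_{T_i^*}^{\pm1}$. By Lemma \ref{Lm:Bifiltration}(ii), the commutator is congruent modulo $E_{l+1,n}$ to a product of values of words $W_\tau^{\pm1}$, where $\tau$ is a pointed rearrangement of $(T_1^*,\dots,T_l^*)$.
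\end{proof}

\subsection{Absorbing words}

Given a finite set $I$, let $C\le Q^{2^I}$ be the subloop generated by all $a^{[S]}$ with $a\in Q$ and $|S|\le1$. For $p,q\in C$, define $L_p\in G^{2^I}$ and $L_{p,q}\in H^{2^I}$ pointwise. Let $\widehat G$ be the group generated by all $L_p$, and $\widehat H$ the group generated by all $L_{p,q}$.

\begin{lemma}\label{Lm:Key}
Let $\Gamma$ be $G$ or $H$. If $\Gamma_N=1$, $|I|\ge N$ and $g^{[I]}\in\widehat\Gamma$, then $g=1$.
\end{lemma}
\begin{proof}
By Lemmas \ref{Lm:Bifiltration}(i) and \ref{Lm:Cube}, it suffices to prove $\widehat\Gamma\le P$. Write $\Phi(p)=L_p$ if $\Gamma=G$ and $\Phi(p,q)=L_{p,q}$ if $\Gamma=H$, so $\Phi$ has $\varepsilon$ arguments. Let $M\subseteq C$ be the closure of the generators of $C$ under multiplication alone.

For $|T|=m\ge\varepsilon$ and $|S_i|\le1$, property (D1) gives
\[
 A_T(a_1^{[S_1]},\dots,a_m^{[S_m]})=A_T(a_1,\dots,a_m)^{[S_1\cup\dots\cup S_m]}\in P .
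\]
By (D3) and induction on the total number of generators in the arguments, $\Phi(M^\varepsilon)\subseteq P$. It remains to show that $\Phi(M^\varepsilon)$ generates $\widehat\Gamma$. Since $\widehat\Gamma$ is nilpotent, we may do so in its abelianization, written additively.

Extend $\Phi$ to a linear or bilinear map $\overline\Phi$ from the loop ring $\Z C$ to this abelian group. It vanishes when an argument is $1$. Since $(pq-1)-(p-1)-(q-1)=(p-1)(q-1)$, induction on \eqref{Eq:Deviation} shows that the image of $A_T(p_1,\dots,p_m)$ is
\[
 \pm\overline\Phi\bigl(T(p_1-1,\dots,p_m-1)\bigr)\quad\text{or}\quad
 \pm\overline\Phi\bigl(U(p_1-1,\dots),V(\dots,p_m-1)\bigr),
\]
the latter for $\Gamma=H$ and $T=UV$. These elements are zero for $m\ge N$. Let $\aug$ be the augmentation ideal, and let $\aug^N$ be the ideal spanned by all products of $N$ elements of $\aug$, in any bracketing. As $\Z C=\Z1+\aug$, we see that $\overline\Phi$ vanishes when one of its arguments lies in $\aug^N$.

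Finally, we claim that the subring $B=\Z M+\aug^N$ is all of $\Z C$. If $xp=q$ in $C$ and $p,q\in B$, then $x=q-x(p-1)$, and iterating this equation $N$ times shows $x\in B$. The other division is similar. Thus $B\cap C$ is a subloop containing $M$, which proves the claim. Hence $\overline\Phi(M^\varepsilon)$ spans the abelianization.
\end{proof}

\begin{lemma}\label{Lm:Central}
Suppose that $H_k=1$. Let $W$ be a group word in left translations by loop terms in $x_1,\dots,x_k$, and assume that $W$ is absorbing. Then every value $g$ of $W$ equals $L_{g(1)}$. If moreover $[g,L_b](1)=1$ for all $b\in Q$, then $g\in Z(G)$.
\end{lemma}
\begin{proof}
Let $g=W(a_1,\dots,a_k)$, $a=g(1)$ and $I=\{1,\dots,k\}$. Evaluating $W$ at the elements $a_i^{[\{i\}]}$ gives $g^{[I]}\in\widehat G$. By \eqref{Eq:Schreier}, $g^{[I]}=L_ph$ with $p\in C$ and $h\in\widehat H$. Necessarily $p=a^{[I]}$ and $h=(L_a^{-1}g)^{[I]}$. The functions $(L_{a,b})^{[I]}=L_{p,b^{[\emptyset]}}$ and $(L_{b,a})^{[I]}=L_{b^{[\emptyset]},p}$ also lie in $\widehat H$. Lemma \ref{Lm:Key} yields $g=L_a$ and $L_{a,b}=L_{b,a}=1$ for all $b\in Q$.

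The condition $[g,L_b](1)=1$ now says $ab=ba$, and then $L_aL_b=L_{ab}=L_{ba}=L_bL_a$.
\end{proof}

\section{Optimal bases for supernilpotent loops}\label{Sc:Loops}

\subsection{The basis}

Call a sequence of trees \emph{admissible} if it is pointed and one of its entries is $\leaf$. Since $L_x^{-1}(y)=x\ldiv y$, the expression $W_\tau(1)$ is a loop term. For $k\ge2$, let $\mathcal B_k$ be the set of identities
\[
 W_\tau(1)=1,\qquad\text{$\tau$ admissible of weight $k+1$}.
\]

\begin{example}
The set $\mathcal B_2$ amounts to the associative law and $[L_x,L_y,L_z](1)=1$. The set $\mathcal B_3$ amounts to four identities:
\begin{gather}
 L_{xy,u}(v)=L_{x,u}L_{y,u}(v),\qquad L_{u,xy}(v)=L_{u,x}L_{u,y}(v),\qquad [L_{x,y},L_u,L_v](1)=1,\label{Eq:Three}\\
 [L_x,L_y,L_u,L_v](1)=1.\label{Eq:Fourth}
\end{gather}
\end{example}

\begin{lemma}\label{Lm:H}
Let $k\ge2$. If $Q$ satisfies those identities of $\mathcal B_k$ in which $\leaf$ occurs only as the last entry of $\tau$, then $H_k=1$.
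\end{lemma}
\begin{proof}
Let $\sigma$ be a pointed sequence of weight $k$ with no entry $\leaf$, and let $h\in H$ be a value of $W_\sigma$. The identity for $(\sigma,\leaf)$ says that $hL_b(1)=L_bh(1)$, that is, $h(b)=b$ for all $b$. So $W_\sigma$ vanishes. By Lemma \ref{Lm:Reduce} with $K=1$, it suffices to prove that $\gamma_l(H)=1$ for $2l>k$.

If $k$ is even, the sequence $\sigma=(\leaf\leaf,\dots,\leaf\leaf)$ gives $\gamma_{k/2}(H)=1$. Let $k=2j+3$. The sequences $(T,\leaf\leaf,\dots,\leaf\leaf)$ with $|T|=3$ show that the values of $A_T$ lie in $Z_j(H)$. Hence $L_{a,b}$ is multiplicative in both $a$ and $b$ modulo $Z_j(H)$. Expanding $L_{aa',bb'}$ in two ways, we find that $L_{a,b'}$ and $L_{a',b}$ commute modulo $Z_j(H)$. So $H/Z_j(H)$ is abelian and $\gamma_{j+2}(H)=1$.
\end{proof}

We can now prove our first main result.

\begin{theorem}\label{Th:Loops}
Let $k\ge2$. A loop is $k$-supernilpotent if and only if it satisfies $\mathcal B_k$.
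\end{theorem}
\begin{proof}
Each term $W_\tau(1)$ in $\mathcal B_k$ is absorbing in $k+1$ variables, so the identities are necessary.

Let $Q$ satisfy $\mathcal B_k$. Then $H_k=1$ by Lemma \ref{Lm:H}. By Lemma \ref{Lm:Central} and the identity for $(\leaf,\dots,\leaf)$, every $[L_{a_1},\dots,L_{a_k}]$ is central in $G$. Hence $\gamma_{k+1}(G)=1$.

Let $K$ be the stabilizer of $1$ in $G$, and let $\tau$ be pointed of weight $k+1$. The values of $W_\tau$ lie in $K$: by $\mathcal B_k$ if $\leaf$ occurs in $\tau$, and because $H\le K$ otherwise. Lemma \ref{Lm:Reduce} gives $G_{k+1}\le K$. Since $G_{k+1}$ is normal in the transitive permutation group $G$, it follows that $G_{k+1}=1$.

Finally, let $p$ be an absorbing polynomial in $n>k$ variables, $b=p(a_1,\dots,a_n)$ and $I=\{1,\dots,n\}$. Evaluate $p$ at the elements $a_i^{[\{i\}]}$, replacing each constant $c$ by $c^{[\emptyset]}$. We get $b^{[I]}\in C$, so $(L_b)^{[I]}\in\widehat G$. Lemma \ref{Lm:Key} yields $b=1$.
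\end{proof}

\subsection{A shorter basis for class 3}

The identity \eqref{Eq:Fourth} can be traded for identities in three variables, much as in Heineken's nilpotence criterion for groups \cite{He}.

\begin{proposition}\label{Pr:Three}
A loop is $3$-supernilpotent if and only if it satisfies \eqref{Eq:Three} and
\[
 [L_x,L_y,L_x,L_u](1)=1,\qquad [L_x,L_y,L_u,L_u](1)=1 .
\]
\end{proposition}
\begin{proof}
It suffices to derive $\gamma_4(G)=1$ from these identities. Lemma \ref{Lm:H} gives $H_3=1$. By Lemma \ref{Lm:Central}, the elements $[L_{a,b},L_c]$ and $[L_a,L_b,L_a]$ are central in $G$, and $[L_a,L_b,L_c,L_c]=1$. In particular $H\le Z_2(G)$, so every element of $G/Z_2(G)$ is the image of a left translation. This quotient is therefore a $2$-Engel group, hence nilpotent \cite{Le}. So $G$ is nilpotent.

The map $\beta(g_1,\dots,g_4)=[g_1,\dots,g_4]\gamma_5(G)$ is multilinear and vanishes when an argument lies in $Z_2(G)$. Consequently it vanishes whenever $g_1=g_2$, $g_1=g_3$ or $g_3=g_4$, and so it changes sign under every transposition. In additive notation, the Jacobi identity gives $3\beta=0$. The class of $[[g_1,g_2],[g_3,g_4]]$ is $2\beta(g_1,\dots,g_4)$, and exchanging the two pairs gives $4\beta=0$. Thus $\beta=0$, that is, $\gamma_4(G)=\gamma_5(G)$, and nilpotence gives $\gamma_4(G)=1$.
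\end{proof}

\subsection{The size of a basis}

Put $n=k+1$. Let $b_k$ be the number of admissible sequences of weight $n$. Let $u_k$ be the number of those whose first entry is strictly larger than all the others. For $k=2,3,4$ we have $b_k=2,4,11$ and $u_k=1,3,8$.

Let $c_j$ be the number of trees with $j$ leaves, so $c_n=C_k=\frac1{k+1}\binom{2k}k$. The series $f=\sum c_jt^j$ satisfies $f=t+f^2$ and $f(1/4)=1/2$. Since $1/(1-f)=f/t$, there are $c_{j+1}$ sequences of trees of weight $j$.

\begin{lemma}\label{Lm:Count}
Both $b_k$ and $u_k$ are $(\frac23+o(1))C_k$.
\end{lemma}
\begin{proof}
We have $c_j\sim4^{j-1}/\sqrt{\pi j^3}$. If $g=\sum g_jt^j$ has nonnegative coefficients and converges at $1/4$, dominated convergence therefore gives $\sum_{j<n/2}g_jc_{n-j}\sim g(1/4)c_n$.

Taking $g=(1-f)^{-2}$, we find that $(4+o(1))c_n$ sequences of weight $n$ have an entry with more than $n/2$ leaves. As $c_{n+1}\sim4c_n$, only $o(c_n)$ sequences have no such entry. An admissible sequence with such an entry starts with it and is counted by $u_k$. The remainder of the sequence is any sequence containing $\leaf$. These remainders have generating function $g=(1-f)^{-1}-(1-f^2)^{-1}$, and $g(1/4)=2/3$.
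\end{proof}

The lower bound uses the Grassmann envelope of a free nonassociative algebra. The count behind it is related to the dimension formulas for primitive elements in \cite{Ho}, but we give a direct proof.

\begin{proposition}\label{Pr:Lower}
Let $k\ge2$. If identities in $m_1,\dots,m_r$ variables axiomatize $k$-supernilpotent loops, then $\sum_i\binom{m_i}{k+1}\ge u_k$.
\end{proposition}
\begin{proof}
Let $\mathcal M=\bigoplus_{d\ge0}\mathcal M_d$ be the unital nonassociative $\Q$-algebra whose basis consists of $1$ and all trees, graded by the number of leaves. Let $\Lambda$ be the exterior $\Q$-algebra on $e_1,\dots,e_n$. Put $J=\bigoplus_{d\ge1}\Lambda^d\otimes\mathcal M_d$, with $(\alpha\otimes T)(\beta\otimes T_1)=\alpha\beta\otimes TT_1$. For $S\subseteq\mathbb N$, we write $e_S$ and $v_S$ for products taken in increasing order.

Let $w(x_1,\dots,x_m)=1$ be one of the given identities. Expand $w(1+y_1,\dots,1+y_m)-1$ as a nonassociative power series. By Example \ref{Ex:Rings}, it has no terms of degree less than $n$. Hence, if $y_i\in J$ has degree one component $v_i\otimes\leaf$, then
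\[
 w(1+y_1,\dots,1+y_m)=1+\sum_{S\subseteq\{1,\dots,m\},\ |S|=n}v_S\otimes p_{w,S},
\]
where $p_{w,S}\in\mathcal M_n$ does not depend on the $y_i$. Let $U$ be the span of all $p_{w,S}$, so $\dim U\le\sum_i\binom{m_i}n$. The loop $1+J/(\Lambda^n\otimes U)$ satisfies the given identities, and therefore also $\mathcal B_k$. We will deduce that $\dim U\ge u_k$.

Let $\mathcal A$ be the free associative $\Q$-algebra on symbols $\lambda_T$ of degree $|T|$, where $\lambda_T$ acts on $\mathcal M$ as left multiplication by $T$. Left translations of $1+J$ lift to units of $\Lambda\otimes\mathcal A$, and we compute the words $A_T$ there. Put $x_i=1+e_i\otimes\leaf$. By (D1), the value of $A_T$ at consecutive variables $x_i$, $i\in S$, has the form $1+e_S\otimes a_T$, where $a_T\in\mathcal A$ has degree $|T|$. By (D3), $a_T$ is $\pm\lambda_T$ plus a polynomial in symbols of smaller degree, and $a_T\cdot1=0$ for $T\ne\leaf$. In particular, the $a_T$ generate $\mathcal A$ freely. Moreover,
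\[
 W_\tau(x_1,\dots,x_n)=1+e_1\cdots e_n\otimes P_\tau,\qquad P_\tau=[a_{T_1},\dots,a_{T_l}],
\]
where the bracket is now $[a,b]=ab-(-1)^{\deg a\deg b}ba$. Thus $P_\tau\cdot1\in U$ for admissible $\tau$.

Consider the $u_k$ admissible sequences with strictly largest first entry. The corresponding $P_\tau$ are linearly independent, because $a_{T_1}\cdots a_{T_l}$ is the only word in $P_\tau$ that begins with its largest letter. It remains to show that a linear combination $P$ of them with $P\cdot1=0$ is zero.

The map $a\mapsto a\cdot1$ takes the degree $n$ part of $\mathcal A$ onto $\mathcal M_n$ and kills the words that do not end in $a_\leaf$. There are $c_n=\dim\mathcal M_n$ remaining words, so their images are independent. Hence no word of $P$ ends in $a_\leaf$.

We finish with the Dynkin--Specht--Wever argument. Let $\partial$ be the derivation of $\mathcal A$ with $\partial a_\leaf=a_\leaf$ and $\partial a_T=0$ for $T\ne\leaf$. Define a linear map on nonempty words by $D(y_1\cdots y_l)=[y_1,[\dots,[y_{l-1},\partial y_l]\dots]]$. For Lie elements $a,b$ we have $D(ab)=[a,Db]$, so $D[a,b]=[Da,b]+[a,Db]$. Thus $D$ agrees with $\partial$ on Lie elements, and $\partial P=DP=0$. But $\partial$ multiplies each word by the number of occurrences of $a_\leaf$, which is positive for all words of $P$. So $P=0$.
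\end{proof}

\begin{theorem}\label{Th:Size}
Let $k\ge2$, let $m_1,\dots,m_r$ be positive integers, and put $s=\sum_i\binom{m_i}{k+1}$. The variety of $k$-supernilpotent loops has a basis of $r$ identities in $m_1,\dots,m_r$ variables if $s\ge b_k$, and it has none if $s<u_k$. For $k=3$, it has such a basis if and only if $s\ge3$. In particular:
\begin{enumerate}
\item[(i)] The least number of variables in a basis is $k+1$.
\item[(ii)] The least size of a basis in $k+1$ variables is $(\frac23+o(1))C_k$. It is $3$ for $k=3$.
\item[(iii)] The least number of variables in a one-element basis is $2k-\log_2k+O(1)$. It is $5$ for $k=3$.
\end{enumerate}
\end{theorem}
\begin{proof}
Existence follows from Theorem \ref{Th:Loops} and Lemma \ref{Lm:Pack}, and nonexistence from Proposition \ref{Pr:Lower}. For $k=3$ we have $u_3=3$, and Proposition \ref{Pr:Three} provides a basis of three absorbing terms in four variables and two in three variables. If $s\ge3$, then some $m_i\ge4$, so Lemma \ref{Lm:Pack} applies.

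Part (i) holds because $u_k\ge1$, and (ii) follows from Lemma \ref{Lm:Count}. For (iii), note that $\binom{2k}{k+1}=kC_k$, and hence $\binom{2k-j}{k+1}=(1+o(1))2^{-j}kC_k$ for $0\le j=O(\log k)$.
\end{proof}

\section{Finite bases in Mal'tsev varieties}\label{Sc:Maltsev}

All varieties in this section have a Mal'tsev term and a finite language. Tensor products are taken over $\Z$.

\subsection{The ring and the center}

We recall some facts from \cite[Chapters 5, 7 and 9]{FM}. The variety $\V_1$ consists of the abelian algebras of $\V$. The \emph{ring of $\V$} is the set $R$ of idempotent binary terms $r(x,z)$ modulo the identities of $\V_1$, with $r+s=\mu(r,z,s)$ and $rs=r(s(x,z),z)$. It is generated by the finitely many \emph{coefficients}
\[
 f_i=\mu\bigl(f(z,\dots,x,\dots,z),f(z,\dots,z),z\bigr)\qquad\text{($x$ in the $i$th place)}
\]
of the basic operations $f$. We represent each element of $R$ by a term that is idempotent in $\V$, and we represent $1$ by $x$.

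The \emph{center} of $A\in\V$ is the congruence consisting of all pairs $(a,b)$ such that $t(a,\mathbf c)=t(a,\mathbf d)$ implies $t(b,\mathbf c)=t(b,\mathbf d)$, for all polynomials $t$ and tuples $\mathbf c,\mathbf d$. (The converse implication follows by passing to $t(\mu(b,x,a),\mathbf y)$.)

Given $o\in A$, write $u+v=\mu(u,o,v)$ and $ru=r(u,o)$. Under these operations, the class $Z$ of $o$ modulo the center is an $R$-module with zero $o$. For $u,v\in Z$ and $y,y_i\in A$ we have
\begin{equation}\label{Eq:Center}
 (u+v)+y=u+(v+y),\qquad f(y_1,\dots,u+y_i,\dots,y_n)=f_iu+f(y_1,\dots,y_n).
\end{equation}
Taking the class of $o$ is an order isomorphism from the congruences below the center to the submodules of $Z$. If $A$ is abelian, then $Z=A$.

\subsection{Small rings}

Call a ring $R$ \emph{small} if $R\otimes R$ is finitely generated as a left module over the first factor. Equivalently, $R\otimes(R/M)=0$ for some finitely generated additive subgroup $M$. Quotients of small rings are small. The condition weakens the condition $R\otimes R\cong R$ defining the solid rings of Bousfield and Kan \cite{BK}.

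\begin{lemma}\label{Lm:Small}
A finitely generated ring $R$ is small if and only if $R\cong R_0\times R_1$, where $R_0$ is finite and $R_1$ is a finitely generated $\Z[1/d]$-module for some $d\ge1$. In particular, such a ring is left noetherian.
\end{lemma}
\begin{proof}
Given such a decomposition, let $M$ be spanned by $R_0$ and the module generators of $R_1$. Then $R/M$ is a divisible group in which every element is killed by a power of $d$. So $R\otimes(R/M)=0$.

Conversely, let $N=R/M$ satisfy $R\otimes N=0$. If $R$ has characteristic $c>0$, then $\Z/c\Z$ is an additive direct summand of $R$. Hence $N=0$ and $R$ is finite.

In characteristic zero, $N$ is a torsion group, so $R\otimes\Q$ has finite dimension. Let $\overline R$ be the quotient of $R$ by its torsion ideal. This is a finitely generated ring of rational matrices, so only finitely many primes are invertible in it. Let $d$ be their product. Some element $1-du$ is torsion, say killed by $d^ac$ with $c$ coprime to $d$. It follows that $d^aR=d^{a+1}R$. Therefore $R=R_0\times R_1$, where $R_0$ is the annihilator of $d^a$ and $d$ is invertible in $R_1=d^aR$. The ring $R_0$ is finite by the previous paragraph.

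Let $N'$ be the quotient of $R_1$ by the $\Z[1/d]$-span of the image of $M$. It is a torsion $\Z[1/d]$-module with $\overline R\otimes N'=0$. A prime $p\nmid d$ is not invertible in $\overline R$, so $\overline R_{(p)}/\Z_{(p)}$ is torsion-free. Hence the $p$-component $N'_p$ embeds in $\overline R_{(p)}\otimes N'_p=0$. Thus $N'=0$.
\end{proof}

\subsection{The finite basis theorem}

As in \cite{Ly,VL} and \cite[Chapter 14]{FM}, we proceed by central extensions and absorbing terms. Smallness replaces the finiteness assumption of the last two works.

\begin{proposition}\label{Pr:Relative}
Suppose that the ring $R$ of $\V$ is small, and let $k\ge0$. Then $\V_k$ is finitely based relative to $\V$, and its finitely generated members satisfy the ascending chain condition on congruences.
\end{proposition}
\begin{proof}
Choose $r_1=1,r_2,\dots,r_s\in R$ so that every $r\in R$ admits an expression $1\otimes r=\sum_la_l(r)\otimes r_l$. Then also $r\otimes1=\sum_lr_l\otimes a_l(r)$. If $\varphi$ is an additive map between $R$-modules, then $(a,r)\mapsto a\varphi(ru)$ is biadditive, and so
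\begin{equation}\label{Eq:Transfer}
 \varphi(ru)=\sum_la_l(r)\varphi(r_lu),\qquad r\varphi(u)=\sum_lr_l\varphi(a_l(r)u).
\end{equation}

The variety $\V_0$ is trivial, so let $k\ge1$. By induction, Lemma \ref{Lm:Axioms} and compactness, $\V_{k-1}$ is defined relative to $\V$ by identities $w=z$, where $w$ ranges over a finite set $\Omega$ of $k$-absorbing terms. Let $o$ be a new variable. Let $w^\circ(x_1,\dots,x_k)$ be obtained from $w$ by substituting $o$ for all the other variables. We write $\varphi$ for $w^\circ$ regarded as a function of one of its $k$ arguments. Consider the identities
\begin{gather}
 w=w^\circ(\mu(x_1,z_1,o),\dots,\mu(x_k,z_k,o))+z,\label{Eq:M1}\\
 f(y_1,\dots,r_j\varphi(x)+y_i,\dots,y_n)=\sum_lr_l\varphi\bigl(a_l(f_ir_j)x\bigr)+f(y_1,\dots,y_n),\label{Eq:M2}\\
 \varphi(r_jf(y_1,\dots,y_n))=\varphi(r_jf(o,\dots,o))+\sum_{i,l}a_l(r_jf_i)\varphi(r_ly_i).\label{Eq:M3}
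\end{gather}
Here $w\in\Omega$, $f$ is a basic operation, all choices of $i$, $j$ and of the argument of $\varphi$ are allowed, and each side is bracketed to the right. These finitely many identities define a subvariety $\U$ of $\V$. We show that $\U=\V_k$.

\emph{Step 1: $\V_k\subseteq\U$.} Let $A\in\V_k$ and $o\in A$. Apply Lemma \ref{Lm:Compare} to the equation
\[
 w(\mathbf x,\mathbf z,z,\mathbf y)=\mu\bigl(w(\mu(x_1,z_1,z_1'),\dots,\mu(x_k,z_k,z_k'),\mathbf z',z',\mathbf y'),z',z\bigr),
\]
with $\mathbf z,z,\mathbf y$ fixed. It holds when some $x_i=z_i$, and when $(\mathbf z',z',\mathbf y')=(\mathbf z,z,\mathbf y)$, so it always holds. Setting the primed variables equal to $o$ gives \eqref{Eq:M1}. In the same way, for all polynomials $t,q$ and tuples $\mathbf c,\mathbf d$,
\begin{align*}
 t(w^\circ,\mathbf y)&=\mu\bigl(t(w^\circ,\mathbf c),t(o,\mathbf c),t(o,\mathbf y)\bigr),\\
 \varphi(q(\mathbf u,\mathbf v))&=\mu\bigl(\varphi(q(\mathbf u,\mathbf d)),\varphi(q(\mathbf c,\mathbf d)),\varphi(q(\mathbf c,\mathbf v))\bigr).
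\end{align*}
Indeed, the first equation holds when some $x_i=o$ or $\mathbf y=\mathbf c$. The second holds when one of the other $k-1$ arguments of $w^\circ$ is $o$, or $\mathbf u=\mathbf c$, or $\mathbf v=\mathbf d$.

By the first equation, the values of $w^\circ$ lie in $Z$. Fix the other arguments of $\varphi$, and let $a\sim b$ if $\varphi(q(a))=\varphi(q(b))$ for all unary polynomials $q$. This is a congruence. The second equation shows that $A/{\sim}$ is abelian and, with $q=\mu(u,o,v)$, that $\varphi$ induces an additive map $A/{\sim}\to Z$. Now \eqref{Eq:M2} and \eqref{Eq:M3} follow from \eqref{Eq:Center} and \eqref{Eq:Transfer}.

\emph{Step 2: the structure of algebras in $\U$.} Let $A\in\U$ be generated by $X$, and let $o\in A$. Let $\mathcal S$ be the monoid generated by all maps $y\mapsto r_jw^\circ(\mathbf a)+y$. By \eqref{Eq:M2} and induction on polynomials, for every $\sigma\in\mathcal S$ and every polynomial $t$ there is $\sigma'\in\mathcal S$ with $t(\sigma(x),\mathbf y)=\sigma'(t(x,\mathbf y))$ for all $x,\mathbf y$. Hence $(o,\sigma(o))$ lies in the center. So the values of the terms $w^\circ$ generate a submodule $K$ of $Z$. Let $\theta$ be the corresponding congruence. By \eqref{Eq:M1}, $A/\theta\in\V_{k-1}$.

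Let $B$ consist of the elements $r_jx$ with $x\in X$ and the elements $r_jf(o,\dots,o)$. By \eqref{Eq:M3} and induction on the length of $a\in A$ as a term in $X$, each $\varphi(r_ja)$ is an $R$-linear combination of elements of $\varphi(B)$. Treating the arguments one at a time, we conclude that $K$ is generated by the values of the terms $w^\circ$ on $B^k$.

\emph{Step 3: $\U\subseteq\V_k$.} Let $v$ be a $(k+1)$-absorbing term, and let $A$ be free in $\U$ on the variables of $v$ and a further variable $o$. For $1\le i\le k+1$, let $\delta_i$ be the endomorphism of $A$ that sends $x_i$ to $z_i$ and fixes the other variables. The $\delta_i$ restrict to commuting $R$-linear endomorphisms of $K$. Each generator of $K$ found in Step 2 involves at most $k$ variables besides $o$, so it is fixed by some $\delta_i$. Thus $\prod_i(1-\delta_i)$ annihilates $K$.

Since $A/\theta\in\V_{k-1}\subseteq\V_k$, the element $u=\mu(v,z,o)$ lies in $K$. It is killed by every $\delta_i$, so $u=\prod_i(1-\delta_i)u=o$. Substituting $z$ for $o$ gives $v=z$, and Lemma \ref{Lm:Axioms} applies.

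\emph{Step 4: the chain condition.} Let $A\in\V_k$ be finitely generated. By Step 2 and Lemma \ref{Lm:Small}, $K$ is a noetherian module, so the chain condition holds below $\theta$. It holds above $\theta$ by induction. As the congruence lattice is modular, it holds in $A$.
\end{proof}

Our second main result shows that the hypothesis on the ring is exactly right.

\begin{theorem}\label{Th:Maltsev}
For a finitely generated ring $R$ and any $k\ge2$, the following are equivalent:
\begin{enumerate}
\item[(i)] $R$ is small;
\item[(ii)] $\V_k$ is finitely based relative to $\V$, for every Mal'tsev variety $\V$ of finite type with ring $R$;
\item[(iii)] every $k$-supernilpotent Mal'tsev variety of finite type with ring $R$ is finitely based.
\end{enumerate}
\end{theorem}
\begin{proof}
Proposition \ref{Pr:Relative} shows that (i) implies (ii).

Assume (i), and let $\W$ be as in (iii). Enumerate the identities of $\W$. Let $\V^{(h)}$ be defined by the first $h$ of them together with the Mal'tsev identities. By compactness, $R$ is the direct limit of the rings of the $\V^{(h)}$. Smallness of $R$ is witnessed by the finitely many relations
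\[
 1\otimes r_jf_i=\sum_la_l(r_jf_i)\otimes r_l,\qquad r_1=1,
\]
because they show that $\sum_lR\otimes r_l$ is closed under right multiplication by all $1\otimes f_i$. Tensor products commute with direct limits, so these relations already hold for some $\V=\V^{(h)}$. Its ring is therefore small, and $\V_k\supseteq\W$ is finitely based by Proposition \ref{Pr:Relative}.

By Lemma \ref{Lm:Compare}, an identity in variables $x_1,\dots,x_n$ with $n>k+1$ is equivalent in $\V_k$ to its instances obtained by identifying some $x_i$, $i<n$, with $x_n$. Hence $\W$ is defined relative to $\V_k$ by identities in $k+1$ variables. These form a congruence of a finitely generated free algebra of $\V_k$. By the chain condition, finitely many of them suffice. This proves (iii).

Finally, suppose that $R$ is not small. The variety $\V=\V(R)$ of Example \ref{Ex:Rings} can be written in a finite language, and both $\V$ and $\V_k$ have ring $R$. We refute (ii) and (iii) by showing that $\V_k$ is not finitely based relative to $\V$.

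Let $M$ be a finitely generated additive subgroup of $R$. Define $R$-modules
\[
 A_1=R,\qquad A_{i+1}=R\otimes\overline{A_i}\otimes R\quad(1\le i\le k),
\]
with $R$ acting on the first factor. Here $\overline{A_2}$ is the quotient $(R/M)\otimes R\otimes R$ of $A_2$, and $\overline{A_i}=A_i$ for $i\ne2$. On $A_M=A_1\oplus\dots\oplus A_{k+1}$, put $u\cdot c=1\otimes\overline u\otimes c$ for $u\in A_i$, $i\le k$, and $c\in A_1$. Let all other products of homogeneous elements be zero.

A monomial of degree greater than $k$ vanishes on $A_M$ unless it has degree $k+1$, it is left-normed, and the scalar applied to its innermost product lies outside $M$. So any finite set of such monomials vanishes on $A_M$ for a suitable $M$.

On the other hand, $R\otimes(R/M)\ne0$, so $1\otimes\overline r\ne0$ for some $r\in R$. Consider the left-normed monomial $(\cdots(r(x_1x_2)\cdot x_3)\cdots)x_{k+1}$. At $x_1=\dots=x_{k+1}=1\in A_1$, its value is a tensor with one factor $\overline r$ and all other factors $1$. Multiplying the factors from $R$ together maps it to $1\otimes\overline r$, so it is nonzero. Thus $A_M\notin\V_k$. By Example \ref{Ex:Rings} and compactness, $\V_k$ has no finite basis relative to $\V$.
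\end{proof}

\section{Consequences and connections}\label{Sc:Consequences}

\subsection{Varieties of supernilpotent loops}

The ring of a variety of loops is a quotient of $\Z$, and the ring of a locally finite variety is finite. Both are small. Theorem \ref{Th:Maltsev} therefore contains the finite basis theorem for finite supernilpotent Mal'tsev algebras \cite{FM,VL}, as well as the following extension of Lyndon's theorem.

\begin{corollary}
Every variety of $k$-supernilpotent loops is finitely based. In particular, the identities of any supernilpotent loop, finite or infinite, have a finite basis.
\end{corollary}

\subsection{Supernilpotent quasigroups}

The identity element is essential for the existence of a finite basis.

\begin{proposition}
For $k\ge2$, the variety of $k$-supernilpotent quasigroups is not finitely based.
\end{proposition}
\begin{proof}
Let $R=\Z[\sigma,\sigma^{-1}]$ and $\U=\V(R)_{k+1}$. On every member of $\U$, the operation $x\circ y=\sigma x+y+xy$ defines a quasigroup. Its divisions are given by fixed terms, obtained by iterating the equations $y=c-\sigma x-xy$ and $x=\sigma^{-1}(c-y-xy)$. For members of $\U_k$ this quasigroup is $k$-supernilpotent. By compactness, a finite basis of $k$-supernilpotent quasigroups would thus follow, within $\U$, from the vanishing of finitely many monomials of degree $k+1$.

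Let $B_N$ be the graded free abelian group with basis $e,e'$ in degree $1$, $u_i$ ($i\in\Z$) in degree $2$, and $v_j$ in degree $j$ for $3\le j\le k+1$. Let $\sigma u_i=u_{i+1}$, and let $\sigma$ fix the other basis elements. The nonzero products of basis elements are
\[
 e'e=u_0,\qquad u_Ne=v_3,\qquad v_je=v_{j+1}\quad(3\le j\le k).
\]
Then $B_N\in\U$. A monomial of degree $k+1$ vanishes on $B_N$ unless it is left-normed and the scalar applied to its innermost product involves $\sigma^N$. So $(B_N,\circ)$ satisfies the supposed basis for large $N$.

However, $\sigma x=x\circ0$ is a polynomial of this quasigroup. So are the operations of the loop $x*y=(x/0)\circ y=x+y+(\sigma^{-1}x)y$, whose identity element is $0$. Define the polynomial $c(x,y)$ by $(y*x)*c(x,y)=x*y$. If $x$ and $y$ have no components of degree less than $i$ and $j$, respectively, then $c(x,y)$ equals $(\sigma^{-1}x)y-(\sigma^{-1}y)x$ up to terms of degree greater than $i+j$. Hence the absorbing polynomial
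\[
 c(\cdots c(\sigma^{N+1}c(x_1,x_2),x_3)\cdots,x_{k+1})
\]
takes the value $v_{k+1}\ne0$ at $(e',e,\dots,e)$. So $(B_N,\circ)$ is not $k$-supernilpotent, a contradiction.
\end{proof}

\subsection{Individual varieties}

A particular $\V_k$ can be finitely based even though its ring is not small, as with the modules over a free ring on one generator. No effective criterion covers all individual varieties.

\begin{corollary}
Fix $k\ge2$. No algorithm decides, from a finite basis of a Mal'tsev variety $\V$ of finite type, whether $\V_k$ is finitely based.
\end{corollary}
\begin{proof}
A finite presentation of a group $\Gamma$ yields a finite basis of $\V(\Z\Gamma)$. The ring $\Z\Gamma$ is small if and only if $\Gamma$ is finite. By Theorem \ref{Th:Maltsev} and its proof, this happens if and only if $\V(\Z\Gamma)_k$ is finitely based. Finiteness of $\Gamma$ is undecidable by the Adian--Rabin theorem \cite{Ra}.
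\end{proof}

\subsection{Elementwise commutators and associators}

The basis in \cite{SV} is expressed by commutator and associator terms. These are loop terms $c(x,y)$ and $a(x,y,z)$ that take the value $1$ exactly when $xy=yx$ and $(xy)z=x(yz)$, respectively. The argument of Proposition \ref{Pr:Relative} gives a basis of that kind for every $k$. A loop term is \emph{multilinear} if it is a homomorphism in each variable.

\begin{proposition}\label{Pr:CA}
Let $k\ge2$, and let $\Omega$ be a set of absorbing loop terms, each in at least $k$ variables, such that the identities $w=1$ ($w\in\Omega$) define $(k-1)$-supernilpotent loops. A loop is $k$-supernilpotent if and only if the terms of $\Omega$ in more than $k$ variables vanish on it, and those in exactly $k$ variables are multilinear with central values.
\end{proposition}
\begin{proof}
Each condition says that some absorbing terms in more than $k$ variables vanish. For instance, centrality of $w$ is expressed by $c(w,y)$, $a(w,y,z)$, $a(y,w,z)$ and $a(y,z,w)$, and linearity by $w(xy,\dots)/(w(x,\dots)w(y,\dots))$. So the conditions are necessary.

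Let $F$ be the free loop of countable rank in the variety defined by these conditions. Let $K$ be the central subloop generated by the values of $\Omega$. Then $F/K$ is $(k-1)$-supernilpotent, and by multilinearity $K$ is generated by values at $k$-tuples of free generators. Let $\delta_i$ be the endomorphism sending $x_i$ to $1$ and fixing the other generators. As in Step 3 above, $\prod_{i=1}^{k+1}(1-\delta_i)$ annihilates $K$. A term killed by $\delta_1,\dots,\delta_{k+1}$ lies in $K$, and is therefore trivial in $F$. Every absorbing polynomial in more than $k$ variables is a specialization of such a term: apply the operators $t\mapsto t/\delta_i(t)$ as in Lemma \ref{Lm:Axioms}.
\end{proof}

The set $\{c,a\}$ defines abelian groups, and the terms produced by Proposition \ref{Pr:CA} again satisfy its hypothesis. So any single choice of $c$ and $a$ generates a finite basis for every $k$.

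\begin{remark}
The bounds of Theorem \ref{Th:Size} agree asymptotically, but $u_k<b_k$ for every $k\ge2$. Except for $k=3$, we have not determined the exact least size of a basis in $k+1$ variables.
\end{remark}

\end{document}
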